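# Beauville's conjecture on direct images: counterexamples, Galois covers and large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beauville conjectured that the direct image of a general vector bundle under a finite map of curves $X\to Y$ is semistable if $g(Y)=1$ and stable if $g(Y)\ge2$. We show that the conjecture is false. Over elliptic curves it fails in every rank, and it fails for some cover of degree $r$ if and only if $r\ge7$. For every base genus, we prove it for all Galois covers, for all covers once the rank exceeds $r/2$, and whenever $J_Y\times J_Y$ is not an isogeny factor of $J_X$.

## 1. Introduction

Curves are smooth, projective and connected over $\mathbb C$. Throughout, $f:X\to Y$ is a finite map of degree $r$. The genus of $Y$ is $g\ge1$, and $b$ is the degree of the ramification divisor.

**Conjecture** (Beauville [B1]; see [CLV1, Conjecture 1.1]). *If $V$ is a general vector bundle on $X$ of any rank $n$ and degree $d$, then $f_*V$ is semistable if $g=1$ and stable if $g\ge2$.*

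### Previous results

Beauville proved the conjecture for étale covers, for line bundles with $|\chi|<g+g^2/r$, and for $r$ small relative to the genus [B1, B2]. Beauville, Narasimhan and Ramanan treated suitable spectral covers [BNR]. The strongest result I know is due to Coskun, Larson and Vogt [CLV1]: the conjecture holds for a *general* member of each component of the Hurwitz space. Their February 2026 survey [CLV2] lists the conjecture for arbitrary covers as open.

### New results

**Theorem A.** *Let $Y$ be an elliptic curve.*

1. *Let $X$ be a curve such that $Y\times Y$ is an isogeny factor of $J_X$, for instance a smooth ample curve in $Y\times Y$. For every $n\ge1$ there are a map $f:X\to Y$ and an integer $d$ such that no bundle of rank $n$ and degree $d$ on $X$ has semistable direct image.*
2. *Suppose $Y$ has no complex multiplication. For every $r\ge7$ there are a curve $X$ of genus $2$, a map $f:X\to Y$ of degree $r$ and an integer $d$ such that no line bundle of degree $d$ on $X$ has semistable direct image.*

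Example 3.2 gives a counterexample by explicit equations.

**Theorem B.** *The conjecture holds for $f$, in rank $n$ and every degree, in each of the following cases:*

- *(a) $f$ is Galois;*
- *(b) $J_Y\times J_Y$ is not an isogeny factor of $J_X$;*
- *(c) $n>r/2$;*
- *(d) $f$ has no proper intermediate cover (for instance, $r$ is prime) and $2n^2b>gr^2$;*
- *(e) $g=1$ and $r\le6$.*

No generality is assumed of the cover. By Theorem A, (b) and (e) are sharp. In particular, for an elliptic curve $Y$, the conjecture holds for all maps $X\to Y$ **if and only if** $Y\times Y$ is not an isogeny factor of $J_X$.

**Theorem C.** *If $g\ge2$, then for every $f$ and every rank and degree, the direct image of a general bundle is indecomposable.*

I do not settle the case $g\ge2$ completely, and this is the only case restated in [B2, Conjecture 6.5]. Any counterexample with $g\ge2$ must lie outside all of (a)–(d).

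### Method

Our method resembles an idea of Källström [K]. He analyses the direct image of a $D$-module under a finite map through its symmetries. Canonical subobjects are invariant under twisting and descend, and Clifford theory then imposes divisibility conditions on their ranks.

We study the *family* of all direct images, with symmetry group $\operatorname{Aut}(X/Y)\times J_Y$. The determinant of the socle gives an equivariant homomorphism $J_X\to J_Y$. Divisibility conditions on this homomorphism, together with Bogomolov's inequality, prove Theorem B. We use Galois invariance and descent as in [K], but none of its theorems.

The counterexamples are inspired by Raynaud's bundles [R] and by the semi-homogeneous presentations of Yanagida and Yoshioka [YY]. Step 2 of Section 5 adapts the Picard group computation of Drezet and Narasimhan [DN]. The use of first-order deformations in Section 4 is in the spirit of Landesman and Litt [LL].

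## 2. Conventions and standard facts

The stack of bundles of given rank and degree on a curve is smooth and irreducible. "General" means "in a dense open substack".

We write $J_X=\operatorname{Pic}^0(X)$, with principal polarization $\theta_X$. A homomorphism $u$ between Jacobians has a dual $u^\dagger$. On tangent spaces, $u^\dagger$ is the adjoint of $u$ for the Hermitian forms of the polarizations. Operator norms, traces and inequalities refer to these tangent spaces.

The norm map $\operatorname{Nm}:J_X\to J_Y$ satisfies $\operatorname{Nm}^\dagger=f^*$ and $\operatorname{Nm}f^*=r$. We call $f$ *primitive* if it is surjective on fundamental groups. In that case $\operatorname{Nm}$ is surjective on $H_1(-,\mathbb Z)$.

We use the following facts.

**(F1)** A bundle is semistable, or polystable, if and only if its pullback under a finite map of curves is [HL, Lemmas 3.2.2–3.2.3]. Pulling back to a Galois closure shows that direct image under an étale map preserves both properties.

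**(F2)** Let $\mathcal P$ be a Poincaré bundle on $X\times J_X$, trivial on $\{x_0\}\times J_X$. Then $c_1(\mathcal P)\in H^1\otimes H^1$ and $c_1(\mathcal P)^2=-2[\mathrm{pt}]\,\theta_X$ [ACGH, VIII.2].

**(F3)** Let $C$ be a curve and $\mathcal G$ a torsion-free sheaf on $Y\times C$ that is semistable on a general $Y\times\{t\}$. Then $\operatorname{ch}_2(\mathcal G)\le c_1(\mathcal G)^2/(2\operatorname{rk}\mathcal G)$. Otherwise Bogomolov's theorem [HL, Theorem 7.3.3] gives a subsheaf that destabilizes $\mathcal G$ for every nonzero nef class, including the fibre class.

**(F4)** (Raynaud [R]; see [B2, Proposition 1.6].) Let $B$ be a semistable bundle of rank $2$ and even degree on a curve of genus at least $2$. Then $H^0(B\otimes L)=0$ for a general line bundle $L$ with $\chi(B\otimes L)=0$.

**(F5)** (Weil; see [BL, §11.8].) A principal polarization on an abelian surface is represented either by a smooth curve of genus $2$, or by $C_1+C_2$ with $C_1,C_2$ elliptic and $C_1\cdot C_2=1$.

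## 3. The counterexamples

**Proposition 3.1.** *Let $Y$ be an elliptic curve, $A$ an abelian surface, and $p:A\to Y$ a surjective homomorphism with connected kernel $\Phi$. Let $\iota:X\to A$ induce a surjection $J_X\to A$, and put $f=p\iota$. Let $N$ be a line bundle on $A$ with $k:=N\cdot\Phi\ge2$, and put $\delta=\deg\iota^*N$. Then every bundle $V$ of rank $n$ with $\chi(V)=n\delta-1$ satisfies*
$$\mu(f_*V)=\frac{\delta-1/n}{r},\qquad \mu_{\max}(f_*V)\ge\frac{N^2}{2k}.$$

*Proof.* The first formula holds because $\deg f_*V=\chi(f_*V)=\chi(V)$.

Put $B=V\otimes\iota^*N^{-1}$, so $\chi(B)=-1$. We claim that $H^0(B\otimes\iota^*\xi)\ne0$ for some $\xi\in\operatorname{Pic}^0(A)$. Otherwise the spaces $H^1(B\otimes\iota^*\xi)$ form a line bundle on $\operatorname{Pic}^0(A)$. By Grothendieck–Riemann–Roch and (F2), its Chern character is $1+n\theta'$, where $\theta'$ is the pullback of $\theta_X$. A line bundle has $\operatorname{ch}_2=c_1^2/2$, so $\theta'^2=0$. But $\operatorname{Pic}^0(A)\to J_X$ is finite, so $\theta'$ is ample. This proves the claim.

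Put $N'=N\otimes\xi$ and $W=p_*N'$. Then $W$ has rank $k$ and degree $\chi(N')=N^2/2$. Since $k\ge2$, the map $p^*W\to N'$ is surjective. Hence the composite $f^*W\to\iota^*N'\to V$ is nonzero. By adjunction there is a nonzero map $W\to f_*V$.

It remains to show that $W$ is semistable. Let $\Psi$ be the identity component of the kernel of
$$A\to\operatorname{Pic}^0(\Phi),\qquad a\mapsto(t_a^*N'\otimes N'^{-1})|_\Phi .$$
This homomorphism restricts to an isogeny on $\Phi$, so $\Psi\to Y$ is an isogeny. Addition identifies $\Psi\times\Phi$ with $\Psi\times_YA$. By the seesaw theorem, the pullback of $N'$ to $\Psi\times\Phi$ is an external tensor product. So the pullback of $W$ to $\Psi$ is a sum of copies of one line bundle, and $W$ is semistable by (F1). ∎

### Proof of Theorem A(1)

Choose $u,v:X\to Y$ inducing a surjection $J_X\to Y\times Y$, and a positive integer $m$ with $m^2+1>n\deg u$. Put $s=u+mv$. Apply Proposition 3.1 with
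$$A=Y\times Y,\qquad\iota=(s,v),\qquad p(y_1,y_2)=my_1+y_2,\qquad N=\mathcal O_Y(o)\boxtimes\mathcal O_Y(o),$$
where $o$ is the origin. Then $f=ms+v$, $k=m^2+1$, $N^2=2$ and $\delta=\deg s+\deg v$.

The degree is a quadratic form on maps $X\to Y$, so
$$r+\deg u=\deg(ms+v)+\deg(s-mv)=k\delta .$$
Therefore every $V$ of rank $n$ with $\chi(V)=n\delta-1$ satisfies
$$\mu(f_*V)=\frac1k-\frac1r\Big(\frac1n-\frac{\deg u}{k}\Big)<\frac1k\le\mu_{\max}(f_*V).\qquad∎$$

**Example 3.2.** Let $X$ be $y^2=x^6+1$ and let $Y$ be $w^2=z^3+1$. Consider the double covers
$$u_1(x,y)=(x^2,y),\qquad u_2(x,y)=(x^{-2},yx^{-3}).$$
The involution $x\mapsto-x$ fixes $u_1$ and negates $u_2$. Hence $\deg(a_1u_1+a_2u_2)=2a_1^2+2a_2^2$.

Take $u=u_1-u_2$, $v=u_2$, $m=2$ and $n=1$. Then $f=2u_1+3u_2$ has degree $26$. For **every** line bundle $L$ of degree $6$ on $X$, the bundle $f_*L$ has slope $5/26$ and has a subbundle of slope at least $1/5$.

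### Proof of Theorem A(2)

Write $r=k+q$ with $k,q\ge3$ coprime. One can take $k=(r-1)/2$ for $r$ odd, $k=r/2-1$ for $4\mid r$, and $k=r/2-2$ otherwise.

Put $m=kq-r>0$. Let $h:Y\to Y'$ be a cyclic isogeny of degree $m$, let $A=Y\times Y'$, and let $p$ be the first projection. Since $\operatorname{Hom}(Y,Y')=\mathbb Zh$, the group $NS(A)$ has the basis
$$\Phi=\{o\}\times Y',\qquad\Phi'=Y\times\{o\},\qquad\Gamma_h-m\Phi-\Phi',$$
where $\Gamma_h$ is the graph of $h$. In this basis,
$$(x,y,z)\cdot(x',y',z')=xy'+x'y-2mzz'.$$

Choose integers $s,t$ with $ks-rt=1$. Since $m\equiv-k^2\pmod r$, the number $e=(ms^2+1)/r$ is an integer. The class $\Theta=(e,r,s)$ has $\Theta^2=2$ and $\Theta\cdot\Phi=r>0$, so it is a principal polarization.

We show that $\Theta$ is represented by a smooth curve. Suppose $C=(x,y,z)$ satisfies $C^2=0$ and $C\cdot\Theta=1$. Multiplying the second equation by $ry$ gives
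$$ry=y^2+mw^2,\qquad w:=sy-rz.$$
Since $y\equiv kw\pmod r$, there are integers $i,j$ with $w=i-j$ and $y=ki+qj$. Substituting gives
$$k\,i(i-1)+q\,j(j-1)=(i-j)^2\le2i(i-1)+2j(j-1)+1.$$
As $k,q\ge3$, the nonnegative even integer $i(i-1)+j(j-1)$ is zero. Hence $i=j\in\{0,1\}$, and $C\cdot\Phi=y\in\{0,r\}$.

If $\Theta=C_1+C_2$ as in (F5), one of the $C_i$ therefore has $C_i\cdot\Phi=0$ and is a fibre of $p$. This gives $1=C_i\cdot\Theta=r$, which is false. So $\Theta$ is the class of a smooth curve $X$ of genus $2$, and $f=p|_X$ has degree $r$.

Apply Proposition 3.1 with $n=1$ and $N=(0,k,t)$. Here $N^2=-2mt^2$ and $\delta=ke-2mst$, so
$$\frac{N^2}{2k}-\frac{\delta-1}{r}=\frac{kq-m(ks-rt)^2}{kr^2}=\frac1{kr}>0.\qquad∎$$

## 4. Proof of Theorem C

Let $V$ lie in the dense open substack on which $\dim\operatorname{End}(f_*V)$ is minimal, and put $E=f_*V$. The stack is reduced. So by Grauert's base change theorem, every endomorphism of $E$ extends to $f_*V_\varepsilon$ for every first-order deformation $V_\varepsilon$ of $V$.

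Let $\pi\in\operatorname{End}(E)$ be an idempotent. Let $y\in Y$ be a point that is not a branch point and has $h^0(\mathcal O_Y(2y))=1$. As $g\ge2$, this excludes only finitely many points. We have $E_y=\bigoplus_{f(x)=y}V_x$. Fix $x$ above $y$, and let $c(x)\in\operatorname{End}(V_x)$ be the corresponding diagonal block of $\pi(y)$.

Take $v\in V_x$ and $\lambda\in V_x^*$. Regard $A=v\otimes\lambda$ as an endomorphism of $E_y$, zero on the other summands. Extend it to a section $\tilde A$ of $f_*\mathcal End(V)$ near $y$. If $z$ is a local coordinate at $y$, regluing by $1+\varepsilon\tilde A/z$ defines a first-order deformation of $V$.

Since $\pi$ extends to this deformation, there is $\phi\in H^0(\mathcal End(E)(y))$ with polar part $[A,\pi(y)]/z$. The function $\operatorname{tr}\phi^2$ lies in $H^0(\mathcal O_Y(2y))=\mathbb C$, so its coefficient of $z^{-2}$ vanishes:
$$0=\operatorname{tr}\big([A,\pi(y)]^2\big)=2\,\lambda\big(c(x)v\big)\,\lambda\big((c(x)-1)v\big).$$
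This is a polynomial identity in $(v,\lambda)$, so one of the two factors vanishes identically. Thus $c(x)=0$ or $c(x)=1$.

The block $c(x)$ varies continuously on a connected open subset of $X$, so the same alternative holds throughout. Hence $\operatorname{rk}\pi=\sum_{f(x)=y}\operatorname{tr}c(x)$ is $0$ or $nr$. ∎

## 5. The socle of the general direct image

For a bundle $E$ on $Y$, let $\operatorname{soc}E$ be the sum of its stable subbundles of slope $\mu_{\max}(E)$. This is a nonzero polystable subbundle, equal to $E$ exactly when $E$ is polystable. Its formation commutes with twisting by line bundles.

In this section $f$ is primitive and $r\ge2$. Thus $f$ is ramified and $g(X)\ge2$. Twisting by a line bundle from $Y$, we may assume $d>2n\,g(X)$. Let $\mathcal M$ be the stack of semistable bundles of rank $n$ and degree $d$ on $X$. Each $V\in\mathcal M$ is globally generated and has $H^1(V(-x-x'))=0$ for all $x,x'\in X$.

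**Lemma 5.1.** *There is a dense open substack $\mathcal U\subset\mathcal M$ over which the bundles $F_V:=\operatorname{soc}(f_*V)$ form a subbundle $\mathcal F$ of the universal direct image. It can be chosen invariant under $V\mapsto V\otimes f^*\zeta$ for $\zeta\in J_Y$, and under $V\mapsto\sigma^*V$ for $\sigma\in\operatorname{Aut}(X/Y)$.*

*Proof.* Take a smooth map $R\to\mathcal M$ from an irreducible variety. The socle of the geometric generic direct image is invariant under the absolute Galois group of $\mathbb C(R)$. By Galois descent, it defines a subbundle $\mathcal F$ after shrinking $R$.

Its stable summands are defined over a finite extension of $\mathbb C(R)$, and stability is open. So we may assume that every $\mathcal F_t$ is polystable. The stable subbundles of slope at least $\mu(\mathcal F_t)$ that are not contained in $\mathcal F_t$ are parametrized by an open subset of a finite union of relative Quot schemes. Its generic fibre is empty, so it is empty after shrinking $R$ again. Then $\mathcal F_t$ is the socle for every $t$.

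Over a reduced base, a subbundle is determined by its fibres. Hence $\mathcal F$ descends to the image of $R$, and there is a largest open substack $\mathcal U$ over which the socles form a subbundle. It is invariant because $f_*(V\otimes f^*\zeta)=f_*V\otimes\zeta$ and $f_*\sigma^*V\cong f_*V$. ∎

The rank of $F_V$ is constant on $\mathcal U$. So either $f_*V$ is polystable for all $V\in\mathcal U$, or it is polystable for none.

**Proposition 5.2.** *Suppose $f_*V$ is not polystable for $V\in\mathcal U$. Then $\operatorname{rk}F_V=nk$ for an integer $0<k<r$, and there is a homomorphism $\alpha:J_X\to J_Y$ such that:*

1. *$\alpha f^*=k$;*
2. *$\alpha\sigma^*=\alpha$ for all $\sigma\in\operatorname{Aut}(X/Y)$;*
3. *$\alpha=a\operatorname{Nm}+n\gamma$ for some $a\in\mathbb Z$ and $\gamma\in\operatorname{Hom}(J_X,J_Y)$;*
4. *$\|\alpha\|^2\le k$, with strict inequality if the general $f_*V$ is not semistable.*

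*Proof.* **Step 1: construction of $\alpha$.** Let $T\to\operatorname{Pic}^d(X)$ be the vector bundle with fibre $\operatorname{Ext}^1(L,\mathcal O^{n-1})$ over $L$. On $X\times T$ there is a universal extension
$$0\to\mathcal O^{n-1}\to\mathcal V\to\mathcal L\to0,$$
where $\mathcal L$ is the Poincaré bundle normalized at $x_0$. Let $T_{\mathcal U}\subset T$ be the preimage of $\mathcal U$. A globally generated bundle of rank $n$ on a curve has a trivial subbundle of rank $n-1$. So every $V\in\mathcal U$ occurs in this family.

The morphism $\det\mathcal F:T_{\mathcal U}\to\operatorname{Pic}(Y)$ extends to the smooth variety $T$. It is constant on the fibres over $\operatorname{Pic}^d(X)$, which are affine spaces. It therefore comes from a translate of a homomorphism $\alpha:J_X\to J_Y$:
$$\det F_{V'}\otimes\det F_V^{-1}=\alpha\big(\det V'\otimes\det V^{-1}\big)\qquad(V,V'\in\mathcal U).\tag{1}$$

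Taking $V'=V\otimes f^*\zeta$ gives $n\,\alpha f^*=\operatorname{rk}F_V$ in $\operatorname{End}(J_Y)$. As $g\ge1$, this shows that $n$ divides $\operatorname{rk}F_V$, and proves assertion 1. Replacing $V,V'$ by $\sigma^*V,\sigma^*V'$ in (1) proves assertion 2.

For the remaining steps, fix $V_0\in\mathcal U$ and put
$$U=\{\xi\in J_X:V_0\otimes\xi\in\mathcal U\},\qquad F_\xi=F_{V_0\otimes\xi}.$$
The set $U$ is open, contains $0$, and is invariant under translation by $f^*J_Y$. By (1),
$$\det F_\xi\otimes\det F_0^{-1}=n\alpha(\xi).\tag{2}$$

**Step 2: the congruence.** Assertion 3 is trivial for $n=1$, so let $n\ge2$. Let $\Lambda=\det R\Gamma(Y,\mathcal F)$, a line bundle on $\mathcal U$. Let $\Lambda_U$ be its pullback to $U$ by the family $V_0\otimes\mathcal P$.

*Claim: $\Lambda_U$ extends to a line bundle $\bar\Lambda$ on $J_X$ whose class lies in $n\mathbb Z\,\theta_X+n^2NS(J_X)$.*

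Let $H\to J_X$ be the vector bundle with fibre $\operatorname{Hom}(\mathcal O^{n-1},V_0\otimes\xi)$ over $\xi$. Let $\tilde Z\subset X\times H$ be the locus where the tautological map drops rank. Evaluation at a point of $X$ is surjective, so $\tilde Z$ is integral of codimension $2$, with class $c_2(V_0\otimes\mathcal P)$.

Evaluation at two distinct points is also surjective, so dropping rank at both has codimension $4$ in $X^2\times H$. Hence $\tilde Z$ maps birationally onto a prime divisor $Z\subset H$. By (F2), the numerical class of $\mathcal O(Z)\in\operatorname{Pic}(H)=\operatorname{Pic}(J_X)$ is
$$\operatorname{pr}_*c_2(V_0\otimes\mathcal P)=-n(n-1)\theta_X .$$

Over $H|_U\setminus Z$, the family $V_0\otimes\mathcal P$ is an extension of $\det V_0\otimes\mathcal P^n$ by $\mathcal O^{n-1}$. It is therefore pulled back from $T_{\mathcal U}$ by a morphism lying over $\nu:\xi\mapsto\det V_0\otimes\xi^n$. Every line bundle on $T_{\mathcal U}$ comes from $\operatorname{Pic}^d(X)$. Thus $\Lambda_U$ agrees on $H|_U\setminus Z$ with $\nu^*M$ for some line bundle $M$ on $\operatorname{Pic}^d(X)$.

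It follows that $\Lambda_U$ and $\nu^*M$ differ in $\operatorname{Pic}(H|_U)=\operatorname{Pic}(U)$ by a multiple of $Z$. The class of $\nu^*M$ lies in $n^2NS(J_X)$, and this proves the claim.

Identify each Jacobian with its dual. By the claim, the homomorphism $\xi\mapsto t_\xi^*\bar\Lambda\otimes\bar\Lambda^{-1}$ equals $na'+n^2S$ for some $a'\in\mathbb Z$ and $S\in\operatorname{End}(J_X)$. For $\xi\in U$, define $j_\xi:J_Y\to U$ by $\zeta\mapsto\xi\otimes f^*\zeta$. Since $\operatorname{Nm}$ is dual to $f^*$,
$$j_\xi^*\Lambda_U\otimes j_0^*\Lambda_U^{-1}=\operatorname{Nm}\big((na'+n^2S)\xi\big).\tag{3}$$

On the other hand, $j_\xi^*\Lambda_U=\det R\Gamma(Y,F_\xi\otimes\mathcal P_Y)$, where $\mathcal P_Y$ is the Poincaré bundle normalized at $f(x_0)$. This expression is additive in $[F_\xi]\in K_0(Y)=\mathbb Z\oplus\operatorname{Pic}(Y)$, and it sends $[\mathcal O_y]$ to $\mathcal P_Y|_{\{y\}\times J_Y}$. So by (2), the left side of (3) is $\pm n\alpha(\xi)$, with a fixed sign determined by the autoduality convention.

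Thus $\pm n\alpha=\operatorname{Nm}\circ(na'+n^2S)$. The group $\operatorname{Hom}(J_X,J_Y)$ is torsion-free, so we may divide by $n$. This proves assertion 3.

**Step 3: the norm bound.** Let $c:C\to J_X$ be a map from a curve whose image meets $U$. On $Y\times C$ put
$$\mathcal E=(f\times1)_*\big(V_0\otimes(1\times c)^*\mathcal P\big).$$
Grothendieck–Riemann–Roch and (F2) give $\operatorname{ch}_2(\mathcal E)=-n\deg c^*\theta_X$. For general $y\in Y$,
$$\mathcal E|_{\{y\}\times C}=\bigoplus_{f(x)=y}P_x^{\oplus n},\qquad P_x:=c^*\big(\mathcal P|_{\{x\}\times J_X}\big)\in\operatorname{Pic}^0(C).\tag{4}$$

Let $\mathcal F_1\subset\mathcal E$ be the saturated subsheaf extending the family of socles. Continue with the relative Harder–Narasimhan filtration of $\mathcal E/\mathcal F_1$ to obtain
$$0=\mathcal F_0\subset\mathcal F_1\subset\dots\subset\mathcal F_s=\mathcal E.$$
The quotients $\mathcal G_i=\mathcal F_i/\mathcal F_{i-1}$ are torsion-free of ranks $\rho_i$. On a general $Y\times\{t\}$ they are semistable, with slopes $\mu_1\ge\dots\ge\mu_s$.

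Let $m_i=c_1(\mathcal G_i)\cdot(\{y\}\times C)$ and $M_j=-(m_1+\dots+m_j)$. The bundle (4) is semistable of degree zero, so $M_j\ge0$ and $M_s=0$.

Let $h_i\ge0$ be the degree of the pullback of $\theta_Y$ under the map $C\to\operatorname{Pic}(Y)$ defined by $\det\mathcal G_i$. The Künneth decomposition and (F2) give
$$c_1(\mathcal G_i)^2=2\rho_i\mu_im_i-2h_i.$$
By (F3), $\operatorname{ch}_2(\mathcal G_i)\le\mu_im_i-h_i/\rho_i$. Adding these inequalities and summing by parts gives
$$n\deg c^*\theta_X\ \ge\ \sum_i\frac{h_i}{\rho_i}+\sum_{j<s}(\mu_j-\mu_{j+1})M_j.\tag{5}$$

All terms on the right are nonnegative. We have $\rho_1=nk$, and $h_1=n^2\deg c^*\alpha^*\theta_Y$ by (2). Hence
$$\deg c^*(k\theta_X-\alpha^*\theta_Y)\ge0.\tag{6}$$
Every curve in $J_X$ has a translate meeting $U$. So $k\theta_X-\alpha^*\theta_Y$ is nef, which means $\|\alpha\|^2\le k$.

**Step 4: strictness.** Suppose that $\|\alpha\|^2=k$ and that the general $f_*V$ is not semistable. By openness, no $f_*V$ of this rank and degree is semistable.

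The identity component $B$ of $\ker(k-\alpha\alpha^\dagger)$ is nonzero. Choose a nonconstant map $C\to B$ from a curve. Let $c$ be its composite with $\alpha^\dagger$, translated so as to meet $U$. Since $k-\alpha^\dagger\alpha$ kills $\alpha^\dagger B$, equality holds in (6).

Choose $j$ with $\mu_j>\mu_{j+1}$, and put $\mathcal Q=\mathcal E/\mathcal F_j$. By (5), $M_j=0$ and $h_i=0$ for all $i\ge2$. Write $\mathcal E_y,\mathcal Q_y$ for the restrictions to $\{y\}\times C$.

The map $C\to\operatorname{Pic}(Y)$ defined by $\det\mathcal Q$ is constant. By the seesaw theorem, $\det\mathcal Q_y$ is independent of the general point $y$. The map defined by $\det\mathcal E$ is a translate of $n\operatorname{Nm}\circ c$. It is nonconstant because $\operatorname{Nm}\alpha^\dagger=k$. So $y\mapsto\det\mathcal E_y$ is nonconstant.

Since $M_j=0$, the bundle $\mathcal Q_y$ is a degree zero quotient of the polystable bundle (4), hence a direct summand. The multiplicity of $P_x$ in $\mathcal Q_{f(x)}$ is $\dim\operatorname{Hom}(P_x,\mathcal Q_{f(x)})$. By semicontinuity and irreducibility of $X$, it has a constant value $\ell$ for general $x$. Moreover $\ell>0$, since $\mathcal Q\ne0$. Likewise $P_x$ has a constant multiplicity $\ell'>0$ in $\mathcal E_{f(x)}$.

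Thus $(\det\mathcal Q_y)^{\ell'}\cong(\det\mathcal E_y)^{\ell}$ for general $y$. The left side is constant in $y$ and the right side is not, a contradiction. ∎

## 6. Proof of Theorem B

### Reduction to primitive covers

Factor $f$ as a primitive map $f':X\to Y'$ followed by an étale map $Y'\to Y$. Each of (a), (b), (c) and (e) passes to $f'$. For (b), this holds because $J_Y$ is an isogeny factor of $J_{Y'}$. In case (d), $f$ is ramified and has no intermediate cover, so it is already primitive.

We show that the general $f'_*V$ is polystable in cases (a)–(d), and semistable in case (e). By (F1), the same then holds for $f_*V$. If $g\ge2$, Theorem C upgrades polystability to stability. If $f'$ has degree one, we only need that a general bundle is semistable in genus one and stable in higher genus.

So assume that $f$ is primitive, that $r\ge2$, and that the assertion fails. Take $k,\alpha,\gamma$ from Proposition 5.2. Since $\operatorname{Nm}$ is surjective on integral homology and $0<k<r$,
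$$r\alpha\ne k\operatorname{Nm}.\tag{7}$$

### Case (a)

Averaging over the Galois group gives
$$r\alpha=\alpha\sum_\sigma\sigma^*=\alpha f^*\operatorname{Nm}=k\operatorname{Nm},$$
which contradicts (7).

### Case (b)

The kernel $P$ of $\operatorname{Nm}$ is connected because $f$ is primitive, and it contains $f^*(J_Y[r])$. So the abelian subvariety $\alpha(P)$ contains $kJ_Y[r]$. This group contains $J_Y[\ell]$ for any prime $\ell$ dividing $r/\gcd(k,r)$.

Counting $\ell$-torsion points gives $\alpha(P)=J_Y$. Therefore $(\operatorname{Nm},\alpha):J_X\to J_Y\times J_Y$ is surjective, contrary to (b).

### Case (c)

For $u\in\operatorname{Hom}(J_X,J_Y)$ put
$$D(u)=u\,(r-f^*\operatorname{Nm})\,u^\dagger\in\operatorname{End}(J_Y).$$
The middle factor is $r$ times an orthogonal projection, so $D(u)\ge0$. For the same reason, $D(\alpha)=0$ would imply $\alpha(r-f^*\operatorname{Nm})=0$, contrary to (7). Proposition 5.2 now gives
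$$0\ne n^2D(\gamma)=D(\alpha)=r\,\alpha\alpha^\dagger-k^2\le k(r-k)\le r^2/4.\tag{8}$$

The product of the nonzero eigenvalues of $D(\gamma)$ on $H_1(J_Y,\mathbb Z)$ is a positive integer. Hence some eigenvalue is at least $1$. By (8), $n\le r/2$, contrary to (c).

### Case (d)

Since $D(\gamma)\ne0$, the map $x\mapsto\gamma(x-x_0)$ does not factor through $f$. There is no intermediate cover, so this map separates the points of a general fibre of $f$.

Let $R$ be the normalization of $X\times_YX$, with projections $p_1,p_2$. Define $\varphi:R\to J_Y$ by $\varphi(x,x')=\gamma(x-x')$. Using $p_{i*}p_i^*=r$ and $p_{1*}p_2^*=p_{2*}p_1^*=f^*\operatorname{Nm}$, we obtain from (8)
$$\deg\varphi^*\theta_Y=\operatorname{tr}(\varphi_*\varphi_*^\dagger)=2\operatorname{tr}D(\gamma)\le\frac{gr^2}{2n^2}.$$

At a ramification point $x$ of index $e$, the curve $X\times_YX$ has $e-1$ non-diagonal branches through $(x,x)$. This gives $b$ points of $R$ mapping to $0$. They lie on components where $\varphi$ is not identically zero.

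The translates of the theta divisor through $0$ have intersection $\{0\}$. So for each of these components, some translate through $0$ does not contain its image. Hence $b\le\deg\varphi^*\theta_Y\le gr^2/(2n^2)$, contrary to (d).

### Case (e)

Here $g=1$, and the general $f_*V$ is not semistable. The nonzero homomorphisms $\alpha$ and $\operatorname{Nm}-\alpha$ give maps $X\to Y$ of degrees $\alpha\alpha^\dagger$ and $r-2k+\alpha\alpha^\dagger$. Both degrees are at least $2$, since $g(X)\ge2$.

The strict inequality in Proposition 5.2 gives $\alpha\alpha^\dagger\le k-1$. Hence $k\ge3$ and $r-k\ge3$. So $r=6$, $k=3$ and $\alpha\alpha^\dagger=2$. Then $n^2D(\gamma)=3$ by (8), and $n=1$.

Thus for a general line bundle $L$ of degree $d$, the bundle $E=f_*L$ fits in an exact sequence
$$0\to F\to E\to Q\to0,\qquad\operatorname{rk}F=\operatorname{rk}Q=3,\qquad\deg F>\deg Q.$$
Twist so that $0\le\deg E=\chi(L)\le5$. If $\deg E=0$, then $H^0(E)=H^0(L)=0$, which contradicts $\deg F>0$. So $1\le\deg E\le5$.

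The effective line bundles with $\chi\le-1$ have codimension at least $2$ in their component of $\operatorname{Pic}(X)$, whereas $\dim J_Y=1$. This and Serre duality show that for general $L$,
$$H^0(E(-o)\otimes\zeta)=H^1(E\otimes\zeta)=0\qquad\text{for all }\zeta\in J_Y.$$
On an elliptic curve, every bundle of nonnegative degree has a section after some degree zero twist. Applying this to $F(-o)$ and $Q^*$ gives $\deg F\le2$ and $\deg Q\ge1$. Hence $\deg F=2$ and $\deg Q=1$.

Let $W$ be a stable bundle on $Y$ of rank $2$ and degree $-1$. Then $\chi(F\otimes W)=1$, so
$$H^0(L\otimes f^*W)=H^0(E\otimes W)\ne0$$
for general $L$. But $f^*W$ is semistable by (F1), has rank $2$ and degree $-6$, and satisfies $\chi(L\otimes f^*W)=\chi(E\otimes W)=0$. This contradicts (F4), and completes the proof of Theorem B. ∎
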